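\documentclass{article}
\usepackage[text={6.2in,7.9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\dP{\mathbb{P}}
\newcommand\dE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\ep{\varepsilon}

\begin{document}

\title{A short proof of the compact support property for stochastic partial differential equations with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
\partial_tu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+h(t,x,u)\dot F,\qquad (t,x)\in(0,\infty)\times\R^d,
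\]
with random coefficients, where $K^{-1}u^\lambda\le h\le K(1+u)$ for some $\lambda\in(0,1)$ and $\dot F$ is a Gaussian noise satisfying the reinforced Dalang condition. Han, Kim and Yi proved that every nonnegative solution with compactly supported initial data stays compactly supported. We give a short, self-contained proof of their theorem in its full generality. A deterministic shift of the noise creates a strong absorption term, and one explicit test function then gives a supermartingale that confines the support. The regularity needed for this comes from an elementary energy estimate. The only stochastic tools are It\^o's formula and Girsanov's theorem for real-valued processes.
\end{abstract}

\section{Introduction}

This paper concerns the supports of nonnegative solutions to
\begin{equation}\label{eq:spde}
\partial_tu=\cL u+h(t,x,u)\dot F,\quad (t,x)\in(0,\infty)\times\R^d;\qquad u(0,\cdot)=u_0.
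\end{equation}
Here $\cL u=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu$ is a uniformly elliptic operator with random coefficients, and $\dot F$ is a Gaussian noise, white in time, with spatial correlation measure $f$. The coefficient $h$ is bounded below by a multiple of $u^\lambda$ with $\lambda\in(0,1)$. One says that the \emph{compact support property} (CSP) holds if a solution that starts with compact support almost surely remains supported in a bounded set on bounded time intervals.

The first results were for $\partial_tu=u_{xx}+u^\lambda\dot W$ on the line, with space-time white noise $\dot W$. CSP is due to Iscoe \cite{Is} for $\lambda=1/2$, to Shiga \cite{Sh} for $\lambda<1/2$, and to Mueller and Perkins \cite{MP} for $1/2<\lambda<1$. It fails for $\lambda\ge1$ by a theorem of Mueller \cite{Mu}. Krylov \cite{Kr97} found a proof that allows random coefficients, and Rippl \cite{Ri} adapted it to Riesz correlations on the line. Han, Kim and Yi \cite{HKY} then proved CSP for \eqref{eq:spde} in every dimension under the reinforced Dalang condition. Krylov's scheme also underlies the later extensions to stable noise \cite{Hu} and to logarithmic nonlinearities \cite{HKY24}, and the recent paper \cite{HKY26} uses the results of \cite{Kr97,HKY} as an input. We know of no other proof of the theorem of \cite{HKY}.

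The argument in \cite{HKY} iterates a probability estimate for surface integrals of $u$ over an infinite sequence of spheres. It requires a boundary estimate for the quadratic variation, a decay estimate on large spheres, reverse Jensen inequalities in space and time, a comparison lemma for $f$, and the $L_p$-theory of SPDEs \cite{Kr99}. We prove the same theorem (Theorem \ref{thm:main}) without surface integrals, iteration or $L_p$-theory, and without using any result of \cite{HKY}.

Our proof has three parts. First, we shift the noise in one fixed direction. Under the resulting equivalent measure, $u$ solves \eqref{eq:spde} with an additional drift $-g(x)h$, where $g>0$. This treats all correlations $f$ at once. Second, we test the equation against a function $\phi$ that blows up outside a large ball. As long as the pairing of the solution with $\phi$ stays below a threshold, H\"older continuity forces $u$ to be very small wherever $\phi$ is large. At such points the absorption $gh$ dominates the diffusion term, because $\lambda<1$. The discounted pairing is therefore a supermartingale, and it is unlikely to reach the threshold. Third, since only a time-integrated spatial H\"older bound is needed, we can obtain it directly from It\^o's formula.

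Several ingredients have precedents. Test functions that blow up at a boundary go back, in this subject, to Iscoe \cite{Is}. Finite propagation under strong absorption is classical for deterministic equations \cite{Ka,EK}, and the analogy with sublinear noise is pointed out in \cite{HKY24,HKY26}. Girsanov's theorem has been used to \emph{remove} a drift, so as to reach an equation already known to have CSP \cite{MT,Al}. Here it is used to create the drift that causes CSP, a use we have not found in the literature. The idea of using H\"older continuity to compare $u$ with $u^\lambda$ is taken from \cite[Lemma 4.2]{HKY}, where it is credited to \cite{BMP,Ri}. The energy estimate combines Friedrichs' commutator bound \cite{Fr} with an integration by parts familiar from gradient estimates \cite{LSU} and Bernstein-type inequalities \cite{Pl}.

Section \ref{sec:main} contains the assumptions and the theorem. In Section \ref{sec:proof} we state two lemmas and deduce the theorem from them. The lemmas are proved in Sections \ref{sec:shift} and \ref{sec:holder}.

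We use the following notation. Repeated indices $i,j$ are summed from $1$ to $d$. We write $(\phi,\psi)=\int_{\R^d}\phi\psi\,dx$ and $[\phi]_\gamma=\sup_{x\ne y}|\phi(x)-\phi(y)|/|x-y|^\gamma$, and $\|\cdot\|_p$ is the norm of $L_p(\R^d)$. The Schwartz space is $\cS$, and $C_b^\infty$ is the set of smooth functions whose derivatives of all orders $\ge0$ are bounded. The letter $N$ denotes a nonrandom positive constant that may change from line to line, while $N_0,N_1,N_2$ stay fixed.

\section{Main Results}\label{sec:main}

Let $(\Omega,\cF,\{\cF_t\},\dP)$ satisfy the usual conditions, and let $\cP$ be the predictable $\sigma$-field. The noise $F(dt,dx)$ is a Gaussian $\cF_t$-martingale measure in the sense of \cite{Wa,Da}. Thus the integrals $I_t(\Phi)=\int_0^t\int_{\R^d}\Phi\,F(ds,dx)$ of admissible predictable fields are continuous local martingales, and
\begin{equation}\label{eq:bracket}
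\langle I(\Phi_1),I(\Phi_2)\rangle_t=\int_0^t\int_{\R^d}\int_{\R^d}\Phi_1(s,x)\Phi_2(s,x+y)\,f(dy)\,dx\,ds.
\end{equation}
Fix constants $K\ge1$ and $\lambda\in(0,1)$.

\begin{assumption}\label{as:f}
The tempered measure $f$ is nonzero, nonnegative and nonnegative definite. Its Fourier transform $\mu$ satisfies the reinforced Dalang condition: for some $\eta\in(0,1]$,
\begin{equation}\label{eq:dalang}
\int_{\R^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^{1-\eta}}<\infty.
\end{equation}
\end{assumption}

\begin{assumption}\label{as:L}
The coefficients $a^{ij}=a^{ji}$, $b^i$, $c$ are $\cP\times\cB(\R^d)$-measurable. For all $\omega,t,x$ and $\xi\in\R^d$,
\[
K^{-1}|\xi|^2\le a^{ij}\xi^i\xi^j\le K|\xi|^2,\qquad
\|a^{ij}(t,\cdot)\|_{C^2}+\|b^i(t,\cdot)\|_{C^1}+\|c(t,\cdot)\|_{C}\le K.
\]
\end{assumption}

\begin{assumption}\label{as:h}
The function $h$ is $\cP\times\cB(\R^d)\times\cB(\R)$-measurable, and
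\[
K^{-1}u^\lambda\le h(t,x,u)\le K(1+u)\qquad\text{for all }\omega,t,x\text{ and }u\ge0.
\]
\end{assumption}

\begin{assumption}\label{as:u0}
The function $u_0\in C^\eta(\R^d)$ is nonrandom, nonnegative, and supported in $\{|x|<R_0\}$ for some $R_0<\infty$.
\end{assumption}

Let $C_{tem}$ be the space of continuous functions $\psi$ on $\R^d$ for which the norms $\sup_xe^{-\alpha|x|}|\psi(x)|$, $\alpha>0$, are all finite. It carries the topology of these norms. Let $\tau$ be a stopping time bounded by a constant $T$.

\begin{definition}\label{def:sol}
A solution to \eqref{eq:spde} on $[0,\tau]$ is a continuous adapted $C_{tem}$-valued process $u$ such that, for each $\phi\in\cS$, the terms in
\begin{equation}\label{eq:weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t(u(s),\cL^*\phi)\,ds+\int_0^t\int_{\R^d}h(s,x,u(s,x))\phi(x)\,F(ds,dx)
\end{equation}
are well defined and the identity holds for all $t\le\tau$ almost surely. Here $\cL^*\phi=(a^{ij}\phi)_{x^ix^j}-(b^i\phi)_{x^i}+c\phi$.
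\end{definition}

The following is the main result of \cite{HKY} (Theorem 2.11 there).

\begin{theorem}[\bf Compact support property]\label{thm:main}
Let Assumptions \ref{as:f}--\ref{as:u0} hold, and let $u$ be any nonnegative solution to \eqref{eq:spde} on $[0,\tau]$. Almost surely, there is $R(\omega)\in(R_0,\infty)$ such that $u(t,x)=0$ whenever $t\le\tau$ and $|x|>R(\omega)$.
\end{theorem}

\begin{remark}
The hypotheses are those of \cite{HKY}, where \eqref{eq:dalang} is also written in an equivalent form in terms of $f$. The condition $f\ne0$, which says that noise is present, is implicit there. That paper also assumes that $h$ is continuous in $u$ and vanishes for $u\le0$, and proves separately that nonnegative solutions exist. We need neither these assumptions nor the existence result.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $u$ is a nonnegative solution on $[0,\tau]$. The weight $\Psi(x):=\exp(-\sqrt{1+|x|^2})$ belongs to $\cS$ and satisfies
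\begin{equation}\label{eq:Psi}
\Psi(x)\le e^{-|x|},\qquad |D\Psi|+|D^2\Psi|\le N\Psi,\qquad \Psi(x+y)\ge e^{-|y|}\Psi(x).
\end{equation}
Put $v:=\Psi u$, $v_0:=\Psi u_0$ and $G(t,x):=\Psi(x)h(t,x,u(t,x))$. Since $v\le u$, Assumption \ref{as:h} gives
\begin{equation}\label{eq:G}
K^{-1}\Psi v^\lambda\le G\le K(\Psi+v).
\end{equation}
For $\phi\in C_b^\infty$, equation \eqref{eq:weak} with the test function $\Psi\phi$ reads, for $t\le\tau$,
\begin{equation}\label{eq:v}
d(v,\phi)=(v,\cA\phi)\,dt+dM_t(\phi),\qquad M_t(\phi):=\int_0^{t\wedge\tau}\int_{\R^d}G\phi\,F(ds,dx),
\end{equation}
where
\[
\cA\phi:=\Psi^{-1}\cL^*(\Psi\phi)=a^{ij}\phi_{x^ix^j}+\beta^i\phi_{x^i}+\beta^0\phi.
\]
By Assumption \ref{as:L} and \eqref{eq:Psi}, the coefficients $\beta^0,\dots,\beta^d$ are bounded by a constant $N(d,K)$.

The first lemma produces the absorption term, and the second provides the regularity.

\begin{lemma}\label{lem:shift}
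There are a probability measure $\tilde\dP$ equivalent to $\dP$, a constant $\kappa>0$, and a nonrandom function $g\ge\kappa\Psi$ of at most polynomial growth, such that for every $\phi\in C_b^\infty$ and $t\le\tau$,
\begin{equation}\label{eq:absorption}
d(v,\phi)=\big[(v,\cA\phi)-(gG,\phi)\big]\,dt+d\tilde M_t(\phi),
\end{equation}
where $\tilde M(\phi)$ is a continuous local martingale under $\tilde\dP$.
\end{lemma}

\begin{lemma}\label{lem:holder}
If $0<\gamma<\eta/2$, then $\int_0^\tau[v(t,\cdot)]_\gamma\,dt<\infty$ almost surely.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $\gamma\in(0,\eta/2)$ and set
\[
H_t:=1+[v(t,\cdot)]_\gamma,\qquad \theta:=\frac5{1-\lambda},\qquad \nu:=\frac{\theta+2}\gamma,\qquad m:=\theta+1+\nu d.
\]
The process $H$ is progressively measurable, because the seminorm is a supremum over countably many pairs of points. The constants in this proof do not depend on $\omega,t,x$ or on the parameters $R,\ep$ introduced below.

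\medskip
\textbf{(Step 1) The test function.} Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$, $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. For $R\ge R_0\vee1$ and $0<\ep\le\min_{|x|\le2R}\Psi(x)$, define
\[
w(x):=\ep+\Psi(x)\chi(x/R),\qquad \phi:=w^{-m}\in C_b^\infty,\qquad X_t:=(v(t),\phi).
\]
Since $w\ge\Psi$ on the support of $v_0$, we have $X_0\le N_0:=(v_0,\Psi^{-m})$. On the shell $S_R:=\{R\le|x|\le2R\}$,
\begin{equation}\label{eq:wsmall}
w\le2\Psi\le2e^{-R}\le1/R\le1.
\end{equation}
By \eqref{eq:Psi}, $|Dw|+|D^2w|\le N\Psi\le N$ on $\R^d$. Off $S_R$ we also have $|Dw|+|D^2w|\le Nw$, since $w\ge\Psi$ on $\{|x|<R\}$ and $w$ is constant on $\{|x|>2R\}$. The chain rule therefore gives a constant $N_1$ such that
\begin{equation}\label{eq:Aphi}
\cA\phi\le N_1\phi\quad\text{off }S_R,\qquad\quad \cA\phi\le N_1w^{-2}\phi\quad\text{on }S_R.
\end{equation}

\medskip
\textbf{(Step 2) Absorption dominates diffusion.} We claim that if $R$ exceeds a nonrandom constant, then for every $\omega$ and $t\le\tau$ with $X_t\le R$ and $H_t<\infty$,
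\begin{equation}\label{eq:key}
v\,\cA\phi-gG\phi\le N_1H_t\,v\phi\qquad\text{on }\R^d.
\end{equation}
By \eqref{eq:Aphi}, this is clear off $S_R$. It is also clear at points of $S_R$ where $w^{-2}\le H_t$. So let $x\in S_R$, put $\delta:=w(x)$, and suppose that $H_t<\delta^{-2}$.

Let $B$ be the ball with center $x$ and radius $\delta^\nu\le\delta$. Since $|Dw|\le N$, we have $w\le N\delta$ on $B$. Also $X_t\le R\le\delta^{-1}$ by \eqref{eq:wsmall}. Hence
\[
\int_Bv(t,y)\,dy\le N\delta^mX_t\le N\delta^{m-1}.
\]
Comparing $v(t,x)$ with its average over $B$, we get
\[
v(t,x)\le\frac1{|B|}\int_Bv(t,y)\,dy+H_t\delta^{\nu\gamma}\le N\delta^{m-1-\nu d}+\delta^{\nu\gamma-2}\le N\delta^\theta.
\]
Thus $v^{1-\lambda}\le N\delta^5$ at $(t,x)$. Now $g\ge\kappa\Psi$, \eqref{eq:G} and \eqref{eq:wsmall} show that, at this point,
\[
gG\ge\frac\kappa K\Psi^2v^\lambda\ge\frac\kappa{4K}\delta^2v^\lambda\ge\frac1{N_2}\delta^{-3}v\ge\frac R{N_2}\delta^{-2}v
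\]
for some constant $N_2$. If $R\ge N_1N_2$, then \eqref{eq:Aphi} gives $gG\phi\ge v\,\cA\phi$ at $(t,x)$. This proves \eqref{eq:key}.

\medskip
\textbf{(Step 3) The supermartingale.} Let $R>\max\{R_0,1,N_0,N_1N_2\}$, and set
\[
\sigma:=\tau\wedge\inf\{t\le\tau:X_t\ge R\},\qquad \Lambda_t:=N_1\int_0^{t\wedge\tau}H_s\,ds.
\]
The process $\Lambda$ does not depend on $R$ or $\ep$, and $\Lambda_\tau<\infty$ almost surely by Lemma \ref{lem:holder}. By \eqref{eq:absorption}, for $t\le\sigma$,
\[
d\big(e^{-\Lambda_t}X_t\big)=e^{-\Lambda_t}\big[(v,\cA\phi)-(gG,\phi)-N_1H_tX_t\big]\,dt+e^{-\Lambda_t}\,d\tilde M_t(\phi),
\]
and the drift is nonpositive by \eqref{eq:key}. So $e^{-\Lambda}X$ stopped at $\sigma$ is a bounded $\tilde\dP$-supermartingale, and
\begin{equation}\label{eq:super}
\tilde\dE\big[e^{-\Lambda_\sigma}X_\sigma\big]\le X_0\le N_0.
\end{equation}
Let $Y_R:=\sup_{t\le\tau}\int_{|x|>2R}v(t,x)\,dx$. Since $\phi=\ep^{-m}$ on $\{|x|>2R\}$, we have $X_\sigma=R$ on the event $\{Y_R>R\ep^m\}$. Therefore \eqref{eq:super} gives $\tilde\dE[e^{-\Lambda_\tau};Y_R>R\ep^m]\le N_0/R$. Letting $\ep\downarrow0$, we obtain
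\[
\tilde\dE\big[e^{-\Lambda_\tau};\,Y_R>0\big]\le N_0/R.
\]
The events $\{Y_R>0\}$ decrease in $R$, and $e^{-\Lambda_\tau}>0$ almost surely. Their intersection is thus a null set for $\tilde\dP$, and hence for $\dP$. So almost surely $Y_R=0$ for some $R>R_0$. As $u$ is continuous and nonnegative, this means that $u(t,x)=0$ for all $t\le\tau$ and $|x|>2R$.
\end{proof}

\section{Proof of Lemma \ref{lem:shift}}\label{sec:shift}

We use Girsanov's theorem in the following form (see \cite[Chapter VIII]{RY}). Let $W$ be a continuous local martingale with $W_0=0$ and $\langle W\rangle_T$ bounded. Then
\[
d\tilde\dP:=\exp\big(-W_T-\tfrac12\langle W\rangle_T\big)\,d\dP
\]
defines a probability measure equivalent to $\dP$. Moreover, for every continuous $\dP$-local martingale $M$, the process $M+\langle M,W\rangle$ is a $\tilde\dP$-local martingale on $[0,T]$.

\begin{proof}[\bf Proof of Lemma \ref{lem:shift}]
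Define
\[
W_t:=\int_0^t\int_{\R^d}\Psi(x)\,F(ds,dx),\qquad g(x):=\int_{\R^d}\Psi(x+y)\,f(dy),\qquad \kappa:=\int_{\R^d}e^{-|y|}f(dy).
\]
Since $f$ is tempered and nonzero, $g$ grows at most polynomially and $0<\kappa<\infty$. By \eqref{eq:Psi}, $g\ge\kappa\Psi$. By \eqref{eq:bracket},
\[
\langle W\rangle_T=T(\Psi,g)<\infty,\qquad \langle M(\phi),W\rangle_t=\int_0^{t\wedge\tau}(gG,\phi)\,ds.
\]
Take $\tilde\dP$ as above and $\tilde M(\phi):=M(\phi)+\langle M(\phi),W\rangle$. Then \eqref{eq:v} becomes \eqref{eq:absorption}.
\end{proof}

\section{Proof of Lemma \ref{lem:holder}}\label{sec:holder}

In this section we work under $\dP$. Let $\Gamma_s(x):=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$ be the heat kernel. For bounded $v$, the gradient $D\Gamma_s*v$ is trivially $O(s^{-1/2})$. We show that the equation improves this bound by a factor $s^{\eta/4}$. The noise enters only through the estimate
\begin{equation}\label{eq:heatf}
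\int_{\R^d}\Gamma_{4s}\,df=N\int_{\R^d}e^{-4s|\xi|^2}\mu(d\xi)\le Ns^{\eta-1},\qquad 0<s\le1,
\end{equation}
which follows from \eqref{eq:dalang} because $e^{-4s|\xi|^2}\le Ns^{\eta-1}(1+|\xi|^2)^{\eta-1}$.

\begin{proof}[\bf Proof of Lemma \ref{lem:holder}]
The process $\sup_xe^{-|x|/2}u(t,x)$ is adapted and continuous on $[0,\tau]$, so it is almost surely bounded. It is therefore enough to prove the lemma after stopping when this process reaches a large level $n$. By \eqref{eq:Psi} and \eqref{eq:G}, we may then assume that
\begin{equation}\label{eq:loc}
v(t,x)+G(t,x)\le Ne^{-|x|/2}\qquad\text{for all }t\le\tau,\ x\in\R^d.
\end{equation}
Fix an even integer $p\ge4$ so large that $q:=p+2$ satisfies $\gamma+d/q<\eta/2$. The constants below may depend on $n$ and $p$, but not on $s\in(0,1]$.

\medskip
\textbf{(Step 1) The mollified equation.} Fix $s\in(0,1]$ and $l\in\{1,\dots,d\}$. Put $k:=(\Gamma_s)_{x^l}$ and $z(t,\cdot):=k*v(t,\cdot)$. For each fixed $x$, equation \eqref{eq:v} with $\phi=k(x-\cdot)$ can be written as
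\begin{equation}\label{eq:z}
dz(t,x)=\big[(a^{ij}z_{x^j}+J^i)_{x^i}+J^0\big](t,x)\,dt+dM^x_t.
\end{equation}
Here $M^x:=M(k(x-\cdot))$, $J^0:=k*(\beta^0v)$ and, omitting $t$,
\[
J^i(x):=\int_{\R^d}k_{x^j}(x-y)\big(a^{ij}(y)-a^{ij}(x)\big)v(y)\,dy-k*(\beta^iv)(x).
\]
The explicit form of $\Gamma_s$ gives
\[
\big(|k(y)|+|y|\,|Dk(y)|\big)e^{|y|/2}\le Ns^{-1/2}\Gamma_{2s}(y).
\]
We combine this with \eqref{eq:loc}, the inequality $e^{-|y|/2}\le e^{-|x|/2}e^{|x-y|/2}$, and the Lipschitz continuity of $a^{ij}$ to obtain
\begin{equation}\label{eq:J}
|z|+\sum_{i=0}^d|J^i|\le Ns^{-1/2}e^{-|x|/2}.
\end{equation}
In the same way, $|G(y)k(x-y)|\le Ns^{-1/2}e^{-|x|/2}\Gamma_{2s}(x-y)$. Since $f\ge0$, it follows from \eqref{eq:bracket} and \eqref{eq:heatf} that
\begin{equation}\label{eq:qv}
d\langle M^x\rangle_t\le Ns^{-1}e^{-|x|}\Big(\int_{\R^d}\Gamma_{4s}\,df\Big)dt\le Ns^{\eta-2}e^{-|x|}\,dt.
\end{equation}

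\medskip
\textbf{(Step 2) The energy estimate.} For fixed $s$, the functions $z$, $J^0$ and $a^{ij}z_{x^j}+J^i=k_{x^j}*(a^{ij}v)-k*(\beta^iv)$ are smooth in $x$. They and their first derivatives are $O(e^{-|x|/2})$, uniformly in $\omega$ and $t$. This justifies the uses of Fubini's theorem and integration by parts below, and shows that the integrals we absorb are finite.

Apply It\^o's formula to $z(t,x)^p$ for fixed $x$ and take expectations. The stochastic integral has mean zero by \eqref{eq:J} and \eqref{eq:qv}. Now integrate in $x$, integrate the divergence term by parts, and discard $\dE\|z(\tau)\|_p^p\ge0$. By ellipticity and \eqref{eq:qv},
\begin{align*}
\dE\int_0^\tau\!\!\int_{\R^d}z^{p-2}|Dz|^2\,dx\,dt
&\le N\|z(0)\|_p^p\\
&\quad+N\dE\int_0^\tau\!\!\int_{\R^d}z^{p-2}\Big(|z_{x^i}J^i|+|zJ^0|+s^{\eta-2}e^{-|x|}\Big)dx\,dt.
\end{align*}
Young's inequality, \eqref{eq:J} and $s^{-1}\le s^{\eta-2}$ then give
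\begin{equation}\label{eq:energy}
\dE\int_0^\tau\!\!\int_{\R^d}z^{p-2}|Dz|^2\,dx\,dt\le N\|z(0)\|_p^p+N\dE\int_0^\tau\!\!\int_{\R^d}z^{p-2}s^{\eta-2}e^{-|x|}\,dx\,dt.
\end{equation}

For the left side, we use that $z$ is the derivative of the bounded function $\Gamma_s*v$. Integration by parts and the Cauchy--Schwarz inequality yield
\[
\int_{\R^d}z^q\,dx=-(p+1)\int_{\R^d}(\Gamma_s*v)\,z^pz_{x^l}\,dx
\le N\Big(\int_{\R^d}z^q\,dx\Big)^{1/2}\Big(\int_{\R^d}z^{p-2}|Dz|^2\,dx\Big)^{1/2}.
\]
Hence $\|z\|_q^q\le N\int z^{p-2}|Dz|^2\,dx$.

For the right side, recall that $\int k\,dx=0$ and that $v_0\in C^\eta$ has compact support. Therefore
\[
\|z(0)\|_p\le\int_{\R^d}|k(y)|\,\|v_0(\cdot-y)-v_0\|_p\,dy\le Ns^{(\eta-1)/2}\le Ns^{(\eta-2)/4}.
\]
Also, since $p-2=q-4$, Young's inequality gives, for every $\rho>0$,
\[
z^{p-2}s^{\eta-2}e^{-|x|}\le\rho z^q+N(\rho)\big(s^{\eta-2}e^{-|x|}\big)^{q/4}.
\]
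Inserting these three bounds in \eqref{eq:energy} and taking $\rho$ small, we find that $\dE\int_0^\tau\|z\|_q^q\,dt\le Ns^{q(\eta-2)/4}$. This holds for each $l$, so by H\"older's inequality
\begin{equation}\label{eq:gain}
\dE\int_0^\tau\|D\Gamma_s*v(t)\|_q\,dt\le Ns^{-1/2+\eta/4},\qquad 0<s\le1.
\end{equation}

\medskip
\textbf{(Step 3) The H\"older seminorm.} Since $v(t)$ is bounded and continuous, the heat equation gives the pointwise identity
\[
v(t)=\Gamma_2*v(t)-2\sum_{l=1}^d\int_0^1(\Gamma_s)_{x^l}*\big((\Gamma_s)_{x^l}*v(t)\big)\,ds,
\]
where the integral is understood as an improper one at $s=0$. With $q':=q/(q-1)$, scaling shows that
\[
\|D\Gamma_s(\cdot+y)-D\Gamma_s\|_{q'}\le Ns^{-\frac12-\frac d{2q}}\Big(1\wedge\frac{|y|}{\sqrt s}\Big)\le Ns^{-\frac{1+\gamma}2-\frac d{2q}}|y|^\gamma.
\]
By H\"older's inequality and \eqref{eq:loc}, it follows that
\[
[v(t)]_\gamma\le N+N\int_0^1s^{-\frac{1+\gamma}2-\frac d{2q}}\|D\Gamma_s*v(t)\|_q\,ds.
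\]
Together with \eqref{eq:gain} and the choice of $q$, this gives
\[
\dE\int_0^\tau[v(t)]_\gamma\,dt\le N+N\int_0^1s^{-1+\frac12\left(\frac\eta2-\gamma-\frac dq\right)}\,ds<\infty.\qedhere
\]
\end{proof}

\end{document}
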